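\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\ran{\operatorname{ran}}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Order isomorphisms of projections and partial isometries]
{On order isomorphisms of sets of projections and partial isometries in
$C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a separable $C^*$-algebra whose unit is the sum of three full
projections is determined, up to Jordan $*$-isomorphism, by the order of its
projections alone. If it also has real rank zero, then every order
isomorphism comes from a ring isomorphism. The same is true for purely
infinite simple algebras, and it follows that the fundamental theorem of
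projective geometry modulo compact operators is independent of ZFC. For
these algebras of real rank zero we also determine, with no continuity
assumption, the bijections between the sets of partial isometries which
preserve order and orthogonality.
\end{abstract}
\maketitle

A basic question in the foundations of quantum theory is how much of an
operator algebra can be recovered from its yes-no observables, that is, from
its projections. For $B(H)$ with $\dim H\geq 3$ the order of the projections
is enough. This is the fundamental theorem of projective geometry (see
\cite{FL} for infinite dimension). Moln\'ar \cite{Mol} found a counterpart
for partial isometries: a bijection of the partial isometries on $H$ which
preserves order and orthogonality in both directions, and is continuous at
one nonzero point, extends to a real-linear isometry of $B(H)$.

Both results have been carried to weakly closed algebras. Von Neumann
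\cite{vN} treated the projection lattices of type II$_1$, and Dye \cite{Dye}
the maps between projection lattices of von Neumann algebras which also
preserve orthogonality (see \cite{H1} for $AW^*$-algebras). Mori \cite{M1}
proved that, in the absence of summands of types I$_1$ and I$_2$, every
order isomorphism comes from a ring isomorphism between the algebras of
locally measurable operators. These ring isomorphisms are described in
\cite{M1,AK,M2}. Versions of Moln\'ar's theorem for von Neumann algebras and
$JBW^*$-triples are in \cite{FP,H2}, and order automorphisms of partial
isometries in matrix algebras are studied in \cite{JJ}.

The cited theorems on projections depend on the lattice operations. The
projections of a $C^*$-algebra need not form a lattice, and a supremum which
happens to exist may be much larger than the closed span of the ranges (see
\cite{Bice}). In this setting maps preserving orthogonality have been used,
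together with $K$-theoretic classification, to recover certain simple
algebras \cite{ABG}. We know of no earlier result which recovers a general
separable algebra from the order of its projections, even among simple
algebras of real rank zero. The purpose of this paper is to prove such a
theorem and to deduce Moln\'ar's theorem for $C^*$-algebras from it. Apart
from separability we only need an analogue of the condition $\dim H\geq3$,
and this holds, for example, in $M_3(D)$ for every unital $C^*$-algebra $D$.

Let us fix the notation. All $C^*$-algebras are unital and nonzero. The set
of projections of $A$ is denoted by $P(A)$. An order isomorphism is a
bijection preserving the order in both directions. The symbols $\vee,\wedge$
refer to suprema and infima in $P(A)$, when they exist. An element $e$ is
\emph{full} if $AeA$ spans $A$.

The map $p\mapsto pA$ identifies $P(A)$ with the ordered set of direct
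summands of the right module $A$. Hence ring isomorphisms, as well as left
multiplications by invertible elements, induce order isomorphisms. If $aA$
is a direct summand, $[a]$ denotes the projection with $[a]A=aA$. This is
the case when $a=af$ for a projection $f$ and $a^*a$ is invertible in $fAf$.
The polar part $a(a^*a)^{-1/2}$ is then a partial isometry from $f$ to $[a]$.

We say that projections $g_1,\dots,g_n$ \emph{split} $A$ if
$A=g_1A\oplus\dots\oplus g_nA$. Two projections $p,q$ split $A$ if and only
if $x=(1-q)p$ satisfies $x^*x\geq cp$ and $xx^*\geq c(1-q)$ for some $c>0$.
In that case the modular law for right ideals gives the following property.
\begin{itemize}
\item[(M)] The maps $f\mapsto f\vee q$ and $r\mapsto r\wedge p$ are
everywhere defined, mutually inverse bijections between $\{f: f\leq p\}$ and
$\{r: r\geq q\}$.
\end{itemize}

The spectrum $\hat B$ is the space of classes of irreducible representations
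of $B$; see \cite[Chapter 3]{Dix}. The functions $\pi\mapsto\|\pi(b)\|$ are
lower semicontinuous. For an open set $O\subset\hat B$, let $I(O)$ be the
closed ideal with spectrum $O$. An element $b$ vanishes on $O$ exactly when
$bI(O)=0$, and an element of $I(O)$ which vanishes on a dense subset of $O$
is zero.

Finally, $A$ has real rank zero if its self-adjoint elements of finite
spectrum are dense in the self-adjoint part. This passes to corners, and
every hereditary subalgebra then has an approximate unit of projections
\cite{BP}. In a purely infinite simple algebra every nonzero hereditary
subalgebra contains a projection equivalent to any given one.

Our main result is the following.

\begin{theorem}\label{T:1}
Let each of the $C^*$-algebras $A,B$ be separable or purely infinite simple.
Suppose that the unit of $A$ is the sum of three full projections
$e_1,e_2,e_3$, and let $\Phi:P(A)\to P(B)$ be an order isomorphism. Then
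there is a unique ring isomorphism $\Psi:A\to B$ such that
\begin{equation}\label{E:main}
\Phi(f)B=\Psi(f)B
\end{equation}
for every $f\in P(A)$ which satisfies $\|fe_k\|<1$ for some $k$. Moreover,
\begin{itemize}
\item[(i)] $A$ and $B$ are Jordan $*$-isomorphic;
\item[(ii)] if $A$ has real rank zero, then \eqref{E:main} holds for every
$f\in P(A)$.
\end{itemize}
\end{theorem}

The coordinatization by graphs in Step 5 below is von Neumann's method, as
used in \cite{Dye,M1}. The idea of recognizing well-positioned pairs by a
modularity property is taken from \cite{M1}. The new part lies in Steps
1--4. There we show that a badly positioned configuration with property (M)
would produce more projections than a separable algebra can contain.

\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. A \emph{frame} is a triple
$(g_1,g_2,g_3)$ of full projections which split $A$. For a frame we write
\[
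l_k=g_i\vee g_j,\qquad G_k=\Phi(g_k),\qquad L_k=\Phi(l_k),
\]
and we call the six pairs $(g_i,l_k)$ its \emph{flags}. As (M) only involves
the order, each pair $(L_k,G_k)$ satisfies (M). We have to prove that these
pairs split $B$.

There is a duality which will save some work. The map
$f\mapsto1-\Phi(1-f)$ is an order isomorphism, and $(1-l_1,1-l_2,1-l_3)$ is
a frame whose pairwise suprema are the $1-g_k$. To see the latter, take
adjoints of the idempotents belonging to the splitting.

\step{Step 1. Infima and suprema in irreducible representations.}
Let $y\in B$ and $\pi\in\hat B$. We claim the following.
\begin{itemize}
\item[(a)] If $s=\inf a_\alpha$ in $P(B)$, $y\in a_\alpha B$ for all
$\alpha$, and $\pi(s)\neq0$, then $\pi(y)=\pi(sy)$.
\item[(b)] If $r=\sup a_\alpha$ in $P(B)$, $a_\alpha y=0$ for all $\alpha$,
and $\pi(r)\neq1$, then $\pi(ry)=0$.
\item[(c)] If $(p,q)$ satisfies (M), $y\in pB\cap qB$, and some $f\leq p$
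has $\pi(f)\notin\{0,\pi(p)\}$, then $\pi(y)=0$.
\item[(d)] If $(p,q)$ satisfies (M), $py=qy=0$, and some $r\geq q$ has
$\pi(r)\notin\{\pi(q),1\}$, then $\pi(y)=0$.
\end{itemize}
In (a), for any $b\in B$ the idempotent $s+(1-s)ybs$ lies in every
$a_\alpha B$. The summand it generates is therefore contained in $sB$. Thus
$(1-s)yBs=0$, and irreducibility gives $\pi((1-s)y)=0$. In (c) we have
$f=(f\vee q)\wedge p$, so $\pi(y)=\pi(fy)$ by (a). Likewise
$\pi(y)=\pi((p-f)y)$, whence $\pi(y)=0$. Passing to orthogonal complements
we get (b) and (d).

\step{Step 2. The support of a frame.}
For $f\leq p$ in $P(B)$, let $\Omega(f,p)$ be the open set of those $\pi$
for which $\pi(f)$, $\pi(p-f)$, $\pi(1-p)$ are all nonzero. We assert that
the six sets $\Omega(G_i,L_k)$ of a frame have the same closure. By symmetry
and duality it is enough to show that $\Omega(G_1,L_3)$ lies in the closure
of $\Omega(G_2,L_3)$. If not, then $G_2$ or $L_3-G_2$ vanishes on a nonempty
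open set $O\subset\Omega(G_1,L_3)$. Put $I=I(O)$.

Suppose that $G_2$ vanishes on $O$. Then $(L_3-G_1)I$ is annihilated by
$G_1$ and $G_2$. Since $L_3=G_1\vee G_2$, (b) shows that $L_3-G_1$ vanishes
on $O$, a contradiction.

Suppose that $G_2=L_3$ on $O$. Then $G_1I\subset L_1B\cap G_1B$, and (c)
with $f=G_2$ forces $L_1=G_2=L_3$ on $O$. Hence $G_3I\subset L_3B\cap G_3B$,
and (c) with $f=G_1$ gives $G_3=0$ on $O$. Now apply (d) to the pair
$(L_3,G_3)$, with $r=L_1$ and $y\in(1-L_3)I$. We get $L_3=1$ on $O$, again a
contradiction.

We call the common closure the \emph{support} of the frame. Frames with a
common flag have the same support. Let $Z$ be the support of
$(e_1,e_2,e_3)$, and put $E_k=\Phi(e_k)$, $P_k=\Phi(1-e_k)$.

We show that $Z\neq\emptyset$. In the interval below $e_1+e_2$, the
projection $e_1$ has the distinct complements $[e_2+a]$, $a\in e_1Ae_2$. So
$E_1$ has more than one complement below $P_3$, and it is not central in
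$P_3BP_3$. Consequently, the open set
$O=\{\pi:\pi(E_1)\neq0,\ \pi(P_3-E_1)\neq0\}$ is nonempty. Assume that
$Z=\emptyset$. Then $P_3=1$ on $O$, and (c) shows that $\Phi([e_3+a])$
vanishes on $O$ for every $a\in e_1Ae_3$. As $e_3$ is full, the supremum of
these projections is $P_2$. Since $\pi(P_2)\neq0$ on $O$, (b) gives $P_2=1$
on $O$. But $E_1=P_2\wedge P_3$, so $E_1=1$ on $O$ by (a). This is absurd.

\step{Step 3. Local lower bounds.}
In this step and the next we fix a frame with support $Z$. Let $O$ be the
intersection of its six sets $\Omega(G_i,L_k)$. It is open in $\hat B$ and
dense in $Z$. The word ``densely'' will mean ``on a dense subset of $O$'',
and $O'$ will stand for a nonempty open subset of $O$. Put
\[
p=L_3,\qquad q=G_3,\qquad x=(1-q)p.
\]
By (c), every $y\in pB$ with $xy=0$ vanishes on $O$. This has the following
consequence for projections $f\leq p$ and $t>0$.
\begin{itemize}
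\item[(e)] If the spectrum of $\pi(|xf|)$ misses $(0,t)$ for all
$\pi\in O'$, then $\pi(|xf|)\geq t\pi(f)$ on $O'$.
\end{itemize}
Indeed, take a continuous function $\rho$ with $\rho(0)=1$ which is zero on
$[t,\infty)$. Every $y\in\rho(|xf|)fI(O')$ satisfies $xy=0$, so it is zero.

For $f\leq p$ put $F(f)=f\vee q-q$, so that $xf=F(f)xf$. By (M) there is a
unique $f^\sharp\leq p$ with
\[
F(f^\sharp)=1-q-F(f)=1-f\vee q,
\]
and $f^{\sharp\sharp}=f$. Call $f$ \emph{proper} if
$\pi(f)\notin\{0,\pi(p)\}$ densely. For instance, $G_1$ and $p-G_1$ are
proper. If $f$ is proper, $h\in pBp$ and $1+h$ is invertible, then
$[(1+h)f]$ is proper. For every proper $f$ we have
\begin{equation}\label{E:dense}
\pi(xf)\neq0\quad\text{and}\quad\pi(F(f^\sharp)x)\neq0\quad\text{densely}.
\end{equation}
The first assertion follows from (e). If $F(f^\sharp)x=(1-f\vee q)p$
vanished on $O'$, then $pI(O')\subset(f\vee q)B\cap pB$. By (a) we would
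have $\pi(f)\in\{0,\pi(p)\}$ on $O'$, which is excluded.

If $f$ is proper, then so is $f^\sharp$. For if $f^\sharp=p$ on $O'$, then
$xf=F(f)xf^\sharp f=0$ on $O'$. If $f^\sharp=0$ on $O'$, then
$F(f^\sharp)I(O')$ is annihilated by $f^\sharp$ and $q$, whose supremum is
$1-F(f)$. By (b), each $\pi\in O'$ then kills $F(f)$ or $F(f^\sharp)$. Both
cases contradict \eqref{E:dense}. We also need the following fact.
\begin{itemize}
\item[(f)] If $f$ is proper and $\pi(|xf|)\geq t\pi(f)$ on $O'$ for some
$t>0$, then $\ran\pi(xf)=\ran\pi(F(f))$ on $O'$.
\end{itemize}
To see this, choose a continuous function $R$ of $xfx^*$, vanishing at $0$,
such that $\pi(R)$ is the projection onto $\ran\pi(xf)$ for $\pi\in O'$.
Every $y\in(F(f)-R)I(O')$ satisfies $qy=0$ and $fy=(xf)^*y=0$. Hence $y=0$
by (b) and \eqref{E:dense}.

The main claim of this step is that \emph{for every proper $f$, the open
subsets of $O$ on which $\pi(|xf|)\geq t\pi(f)$ for some $t>0$ have dense
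union.} Put $a=|xf|$.

Let $B$ be separable, and let $D$ be the open unit ball of the Banach space
$\overline{pBa}$. For $h\in D$ the projection $f_h=[f+h]=[(1+h)f]$ is
proper, and $r_h=1-f_h\vee q$ satisfies $r_hx(f+h)=0$. We use an observation
which goes back to Blumberg \cite{Bl}. Let $D_1,D_2,\dots$ be the preimages
under $h\mapsto r_h$ of the members of a countable base of $B$. Each set
$D_n\setminus\operatorname{int}\overline{D_n}$ is nowhere dense, so some
$h_0\in D$ lies in none of them. Put $r=r_{h_0}$ and let $\eps>0$. Then the
$h$ with $\|r_h-r\|<\eps$ are dense in a neighbourhood of $h_0$. For them
\[
\|rx(f+h)d\|=\|(r-r_h)x(f+h)d\|\leq\eps\|x(f+h)d\|\qquad(d\in B).
\]
By continuity, the inequality between the outer terms holds for all
$h\in\overline{pBa}$ with $\|h-h_0\|\leq\delta$, for some $\delta>0$. Take
$d=\rho(a)$, where $\rho$ is continuous, $0\leq\rho\leq1$, and $\rho$ is
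zero outside $(0,t)$. Take $h=h_0+\delta pbd$ with $\|b\|\leq1$. Since
$rx(f+h_0)=0$, we obtain
\[
\delta\|rxbd^2\|\leq\eps\bigl(\|x(f+h_0)d\|+\delta\bigr).
\]
Here $\|xfd\|=\|ad\|\leq t$ and $h_0\in\overline{Ba}$. So we can fix $t>0$
such that $\|x(f+h_0)d\|\leq\delta$ for all such $\rho$. Then
$\|rxbd^2\|\leq2\eps$ for every contraction $b$, and Kaplansky's density
theorem yields
\[
\|\pi(rx)\|\,\|\pi(d)\|^2\leq2\eps\qquad(\pi\in\hat B).
\]
Thus the spectrum of $\pi(a)$ misses $(0,t)$ on the open set
$\{\pi\in O:\|\pi(rx)\|>2\eps\}$, and (e) applies there. As $\eps$ varies,
these sets have dense union, by \eqref{E:dense} for $f_{h_0}$.

Now let $B$ be purely infinite simple, so that $O=\hat B$. If the claim
fails, then by (e) the nonzero spectrum of $a$ accumulates at $0$. Choose
nonzero elements $d_n=\rho_n(a)$, where the $\rho_n\geq0$ have disjoint
supports contained in $(0,4^{-n})$. Choose $v_n\in\overline{d_nB}$ with
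$v_n^*v_n=p-f$. The element $h=\sum2^{-n}v_n^*$ lies in $(p-f)Bf$, so
$[f+h]$ is proper. Put $r=1-[f+h]\vee q$. Multiplying $rx(f+h)=0$ by $v_n$
we get
\[
2^{-n}\|rx(p-f)\|=\|rxv_n\|\leq4^{-n}.
\]
So $rx(p-f)=0$, and then $rxf=-rxh=0$. Hence $rx=0$, contrary to
\eqref{E:dense}. The claim is proved.

\step{Step 4. A uniform lower bound.}
Apply the claim to $G_1$ and $G_1^\sharp$. We get a dense open set
$O_0\subset O$ on which, locally, both lower bounds hold with some $t$. By
(f), $\pi(xx^*)$ then dominates both $t^2\pi(F(G_1))$ and
$t^2\pi(F(G_1^\sharp))$, hence also $\frac12t^2\pi(1-q)$. Together with (e)
for $f=p$, this shows that
\[
T_\pi=\pi(x):\ran\pi(p)\to\ran\pi(1-q)
\]
is invertible for $\pi\in O_0$, and that $\|T_\pi^{-1}\|$ is locally bounded
on $O_0$. Using (f) again, for every proper $f$ we have
\begin{equation}\label{E:range}
\ran\pi(F(f))=T_\pi\ran\pi(f)\qquad(\pi\in O_0).
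\end{equation}

We assert that for every proper $f$ there is a $K\geq1$ such that
\begin{equation}\label{E:K}
\|T_\pi\zeta\|\leq K\|T_\pi\eta\|
\end{equation}
for all $\pi\in O_0$ and all unit vectors $\eta\in\ran\pi(f)$,
$\zeta\in\ran\pi(f^\sharp)$. Observe that
\[
m(\pi)=\|T_\pi^{-1}\|^{-1}=(1-\|\pi(qp)\|^2)^{1/2}
\]
is upper semicontinuous. If $B$ is simple, $m$ is constant and \eqref{E:K}
is clear. Let $B$ be separable, and suppose that there are
$\pi_n,\eta_n,\zeta_n$ with
$\|T_{\pi_n}\zeta_n\|>8^n\|T_{\pi_n}\eta_n\|$. Then $m(\pi_n)\to0$, while
$m$ is locally bounded away from $0$. After passing to a subsequence, we
find open neighbourhoods $O_n\subset O_0$ of $\pi_n$ on which $m$ takes
values in disjoint intervals. In particular, the $O_n$ are disjoint. By
Kadison's transitivity theorem there are $h_n\in pI(O_n)p$ with
\[
\|h_n\|\leq2\cdot4^{-n},\qquad\pi_n(h_n)\eta_n=4^{-n}\zeta_n.
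\]
For every set $\sigma$ of positive integers consider the proper projection
$f_\sigma=[(1+\sum_{n\in\sigma}h_n)f]$. If $n\notin\sigma$, then
$\pi_n(F(f_\sigma))=\pi_n(F(f))$ by \eqref{E:range}. If $n\in\sigma$, then
the range of $\pi_n(F(f_\sigma))$ contains
$T_{\pi_n}\eta_n+4^{-n}T_{\pi_n}\zeta_n$. The first term of this vector is
in $\ran\pi_n(F(f))$. The second is orthogonal to that range and is longer
than the first. Therefore $\|F(f_\sigma)-F(f_\tau)\|\geq1/2$ whenever
$\sigma\neq\tau$. This contradicts separability and proves \eqref{E:K}.

Let $f$ be $G_1$ or $p-G_1$, and take one $K$ for these two projections and
for the corresponding $f^\sharp$. Let $\pi\in O_0$. Then $\pi(f)\neq0$, and
$\pi(f^\sharp)\neq0$ by \eqref{E:range}. Using \eqref{E:K} for $f^\sharp$
and then for $f$, we see that $T_\pi$ is bounded below by
$K^{-2}\|\pi(xf)\|$ on both $\ran\pi(f^\sharp)$ and $\ran\pi(f)$. The images
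of these subspaces are orthogonal and span $\ran\pi(1-q)$. Hence
$\|T_\pi^{-1}\|\,\|\pi(xf)\|\leq2K^2$. Adding the two cases we get
$\|T_\pi^{-1}\|\,\|T_\pi\|\leq4K^2$.

It remains to keep $\|T_\pi\|$ away from $0$, and here we use the other
pairs of the frame. Put $s_k=\|\pi((1-G_k)L_k)\|$. By what we have proved,
there is a $c\in(0,1)$ such that, for all $k$ and all $\pi$ in a dense open
subset of $O$, the operator $\pi(1-G_k)$ maps $\ran\pi(L_k)$ onto
$\ran\pi(1-G_k)$ and is bounded below there by $cs_k$. Fix such a $\pi$ and
omit it from the notation. For unit vectors $\xi\in\ran G_1$ and
$\eta\in\ran(L_3-G_1)$ we have, since $G_3\leq L_1$,
\begin{gather*}
cs_1(1-s_3)\leq\|(1-G_1)G_3\xi\|=\|(1-G_1)(G_3\xi-\xi)\|\leq s_3,\\
1=\|(1-G_1)\eta\|\leq\|(1-G_1)G_3\eta\|+\|(1-G_3)\eta\|\leq s_1+s_3.
\end{gather*}
So $c(1-s_3)^2\leq s_3$, which gives $s_3\geq c/4$. The same holds for $s_1$
and $s_2$.

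Let $C$ be the quotient of $B$ with spectrum $Z$. We keep the same letters
for the images of projections in $C$. A dense subset of $Z$ is a faithful
family of representations of $C$. Hence our estimates show that $L_k,G_k$
split $C$ for every $k$.

\step{Step 5. Coordinates.}
The ideal $I(O)$ embeds in $C$ as an essential ideal. Applying (a) to the
elements of $yI(O)$ for $y\in C$, we see that
\begin{equation}\label{E:meet}
G_3=\inf a_\alpha\ \text{in }P(B)\quad\Longrightarrow\quad
G_3C=\bigcap a_\alpha C.
\end{equation}
Let $\eps_k\in C$ be the idempotent with $\eps_kC=G_kC$ and
$(1-\eps_k)C=L_kC$. Then $\eps_k\eps_i=0$. The element
$1-\eps_1-\eps_2-\eps_3$ lies in $L_1C\cap L_2C\cap L_3C$, which equals
$G_3C\cap L_3C=0$ by \eqref{E:meet}. Thus, for every frame with support $Z$,
\begin{equation}\label{E:frame}
C=G_1C\oplus G_2C\oplus G_3C,\qquad L_kC=G_iC\oplus G_jC.
\end{equation}

From now on the $\eps_k$ belong to the frame $(e_1,e_2,e_3)$. All frames
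used in this step share a flag with it, so \eqref{E:frame} applies to them.
Write $A_{ji}=e_jAe_i$. For $a\in A_{ji}$, the frame $([e_i+a],e_j,e_k)$
shows that
\[
\Phi([e_i+a])C=(\eps_i+\Psi(a))C
\]
for a unique $\Psi(a)\in\eps_jC\eps_i$. Let also $c\in A_{ki}$. The summand
$\Phi([e_i+a+c])C$ is a complement of $(\eps_j+\eps_k)C$. Since $[e_i+a+c]$
lies below $[e_i+a]\vee e_k$ and below $[e_i+c]\vee e_j$, we obtain
\begin{equation}\label{E:graph}
\Phi([e_i+a+c])C=(\eps_i+\Psi(a)+\Psi(c))C.
\end{equation}
For $b\in A_{jk}$ we have $e_i+(a+bc)+c=(e_i+a)+(e_k+b)c$. Using the frame
$([e_i+a],e_j,[e_k+b])$ we infer that
\[
\eps_i+\Psi(a+bc)+\Psi(c)\in(\eps_i+\Psi(a))C+(\eps_k+\Psi(b))C.
\]
Comparison of the three components gives
\[
\Psi(a+bc)=\Psi(a)+\Psi(b)\Psi(c).
\]
As $e_k$ is full, every element of $A_{ji}$ is a finite sum of products
$bc$. So $\Psi$ is additive on $A_{ji}$, and $\Psi(bc)=\Psi(b)\Psi(c)$.

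Next let $a\in A_{ij}$, $b\in A_{ji}$, $c\in A_{il}$, $c'\in A_{li}$, where
$l\neq i$. Then
\begin{equation}\label{E:triple}
\Psi(a)\Psi(b)\Psi(c)=\Psi(abc),\qquad\Psi(c')\Psi(a)\Psi(b)=\Psi(c'ab).
\end{equation}
For $l=k$ this is immediate. For $l=j$, write $c$ and $c'$ as sums of
products through $e_k$. Every $d\in A_{ii}$ is a finite sum $\sum a_mb_m$,
where $a_m\in A_{ij_m}$, $b_m\in A_{j_mi}$ and $j_m\neq i$. We define
$\Psi(d)=\sum\Psi(a_m)\Psi(b_m)$. If $e_i=\sum u_nv_n$ is one fixed
representation of this kind, then by \eqref{E:triple}
\[
\Psi(d)=\Psi(d)\sum\Psi(u_n)\Psi(v_n)=\sum\Psi(du_n)\Psi(v_n).
\]
So $\Psi(d)$ depends only on $d$. Extending $\Psi$ additively and using
\eqref{E:triple} once more, we get a ring homomorphism $\Psi:A\to C$.

Put $y=\eps_1-\Psi(e_1)\in\eps_1C\eps_1$. For every $a\in A_{21}$ we have
$\Psi(a)y=0$, hence $y\in\Phi([e_1+a]\vee e_3)C$. As $e_2$ is full, the
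infimum of the projections $[e_1+a]\vee e_3$ is $e_3$. Thus $y\in\eps_3C$ by
\eqref{E:meet}, and so $y=0$. By symmetry $\Psi(e_k)=\eps_k$ for all $k$. In
particular, $\Psi$ is unital and the $\eps_k$ are full in $C$.

\step{Step 6. We have $C=B$, and $\Psi$ is bijective.}
Since the $\eps_k$ are full in $C$, we have $Z=\Omega(E_1,P_3)$. So $Z$ is
open and closed, and $C=zB$ for a central projection $z$. Assume that
$z\neq1$. A projection $e$ is central exactly when it has a unique complement
in the ordered set of projections, because every $[1-e+a]$ with
$a\in eA(1-e)$ is a complement. Hence $z'=\Phi^{-1}(1-z)$ is central, and
$\Phi$ restricts to an order isomorphism $P(z'A)\to P((1-z)B)$. It sends
$z'f=z'\wedge f$ to $(1-z)\Phi(f)$. By the last part of Step 2, applied to
this restriction, $\Omega(E_1,P_3)$ meets the spectrum of $(1-z)B$. This is
impossible, so $C=B$.

We have shown that $\Phi$ maps an orthogonal frame to a frame. An arbitrary
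frame, with idempotents $u_1,u_2,u_3$, is made orthogonal by left
multiplication with $(\sum u_k^*u_k)^{1/2}$. So $\Phi$ maps all frames to
frames. The same applies to $\Phi^{-1}$, since $A$ too is separable or
purely infinite simple. For $b\in\eps_jB\eps_i$, the inverse image of the
frame $([\eps_i+b],E_j,E_k)$ is a frame $(g,e_j,e_k)$ with $g\leq e_i+e_j$.
Then $g=[e_i+a]$ for some $a\in A_{ji}$, and $\Psi(a)=b$. By fullness the
corners $\eps_jB\eps_i$ generate $B$, so $\Psi$ is surjective. The kernel
$N$ of $\Psi$ satisfies $e_jNe_i=0$ because $\Phi$ is injective. By fullness
again, $N=0$.

\step{Step 7. Conclusion.}
The set $\mathcal S$ of projections satisfying \eqref{E:main} is the set on
which two order isomorphisms agree. So it is closed under those suprema and
infima which exist. By \eqref{E:graph} it contains $[e_k+b]$ for every $k$
and $b\in(1-e_k)Ae_k$. It contains every $r\geq e_k$, since $r$ is the
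supremum of the $[e_k+b]$ with $b\in(r-e_k)Ae_k$. It also contains every $l$
such that $l,e_k$ split $A$, since $l=[e_i+a]\vee[e_j+a']$ with
$a\in A_{ki}$, $a'\in A_{kj}$. Now let $\|fe_k\|<1$. Then $fA\oplus e_kA=rA$
with $r=e_k+[(1-e_k)f]$. The projections $l=f+1-r$ and $e_k$ split $A$.
Hence $f=r\wedge l\in\mathcal S$.

For uniqueness, note that \eqref{E:main} for $e_k$ and $1-e_k$ determines
the idempotent $\Psi(e_k)$. Then \eqref{E:main} for $[e_i+a]$ determines
$\Psi(a)$ for $a\in A_{ji}$, and these elements generate $A$.

By a theorem of Kaplansky \cite{Kap}, $A$ is the direct sum of a finite
dimensional ideal, an ideal on which $\Psi$ is linear, and an ideal on which
$\Psi$ is conjugate-linear. The first is clearly $*$-isomorphic to its
image. Algebraically isomorphic $C^*$-algebras are $*$-isomorphic
\cite{Gar}. So the second ideal is $*$-isomorphic, and the third is
$*$-antiisomorphic, to its image. This proves (i).

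Let $A$ have real rank zero and let $f\in P(A)$. Approximate $fe_1f$ within
$1/6$ by a self-adjoint element of $fAf$ with finite spectrum, and cut this
spectrum at $1/2$. We get $f=f_1+f_2$ with $f_1e_1f_1\leq\frac23f_1$ and
$f_2e_1f_2\geq\frac13f_2$. Then $\|f_1e_1\|<1$ and $\|f_2e_2\|<1$, so
$f=f_1\vee f_2\in\mathcal S$. This proves (ii).
\end{proof}

\begin{remark}
A Jordan $*$-isomorphism preserves projections and their order. So, in the
class of Theorem~\ref{T:1}, the ordered set $P(A)$ is a complete invariant
for Jordan $*$-isomorphism. The condition on the unit holds in $M_n(D)$ for
all $D$ and $n\geq3$, and in every simple algebra with three nonzero
orthogonal projections. It also holds in every algebra of real rank zero
without irreducible representations of dimension $1$ or $2$. Indeed, such an
algebra contains unitally a direct sum of matrix algebras of sizes at least
$3$ \cite{PR}.

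None of the assumptions can simply be omitted. Two full projections are not
enough, since the nontrivial projections of $M_2(\mathbb C)$ and of
$M_2(C[0,1])$ both form antichains of the cardinality of the continuum. In
the nonseparable algebra $M_3(\ell^\infty)$, apply
$\operatorname{diag}(1,1,n)$ to the range of the $n$th coordinate of each
projection. This order automorphism does not preserve frames, so it is not
induced by a ring automorphism. We do not know whether (i) alone holds for
all nonseparable algebras.

Finally, (ii) may fail without real rank zero. Let $p$ be the tautological
rank-one projection in $C(\mathbb{CP}^2,M_3)$. The total Chern class
$1+h+h^2$ of $1-p$ is not a product of two linear factors over the integers.
So neither $p$ nor $1-p$ is comparable with any other nontrivial projection.
Interchanging these two and fixing all the others preserves order and
orthogonality, while the corresponding $\Psi$ is the identity.
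\end{remark}

Let $H$ be separable and infinite dimensional. Every order automorphism of
$P(B(H))$ is induced by a bounded invertible linear or conjugate-linear
operator \cite{FL}. On the Calkin algebra $Q=B(H)/K(H)$, conjugation by a
linear or conjugate-linear Fredholm operator is a ring automorphism. It is
natural to ask whether these account for all order automorphisms of $P(Q)$.

\begin{corollary}
The assertion that every order automorphism of $P(Q)$ is induced by a linear
or conjugate-linear Fredholm operator is independent of ZFC.
\end{corollary}

\begin{proof}
The algebra $Q$ is purely infinite simple and has real rank zero. By
Theorem~\ref{T:1}, the order automorphisms of $P(Q)$ correspond bijectively
to the ring automorphisms of $Q$. These are linear or conjugate-linear
\cite{Kap}, and a conjugation of $H$ reduces the second case to the first. A
linear automorphism is the product of a $*$-automorphism and the exponential
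of a derivation \cite{Ok}. Derivations of simple unital $C^*$-algebras are
inner \cite[Section 4.1]{Sak}. Also, a $*$-automorphism implemented by an
invertible element is implemented by its unitary part. So our assertion
holds exactly when all $*$-automorphisms of $Q$ are inner. This is true under
Todorcevic's open colouring axiom \cite{Far} and false under the continuum
hypothesis \cite{PW}.
\end{proof}

We turn to the set $PI(A)$ of partial isometries of $A$. As in \cite{Mol},
$v\leq w$ means that $v=wv^*v$, and $v,w$ are orthogonal if $v^*w=vw^*=0$.
For a simple algebra, in the next theorem $z$ is $0$ or $1$ and $\Psi$ is
linear or conjugate-linear. These are the four forms in
\cite[Theorem 1]{Mol}. The normalization at a unitary and the treatment of
the scalars follow that paper. Continuity is replaced by a comparison of
unitaries which differ by a symmetry, that is, by a self-adjoint unitary.

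\begin{theorem}\label{T:2}
Let $A,B$ be as in Theorem~\ref{T:1}, with $A$ of real rank zero. Let
$\phi:PI(A)\to PI(B)$ be an order isomorphism which preserves orthogonality
in both directions. Then there are a real-linear $*$-isomorphism
$\Psi:A\to B$, a unitary $w\in B$ and a central projection $z\in B$ such that
\[
\phi(v)=w\bigl(z\Psi(v)+(1-z)\Psi(v)^*\bigr)\qquad(v\in PI(A)).
\]
\end{theorem}

\begin{proof}
The sum of two orthogonal partial isometries is their supremum, so $\phi$ is
additive on orthogonal pairs. Put $w=\phi(1)$ and $s=w^*w$. Then
$e\mapsto w^*\phi(e)$ is an order isomorphism $P(A)\to P(sBs)$ which
preserves orthogonal complements. Let $\Psi:A\to sBs$ be the ring isomorphism
of Theorem~\ref{T:1}. From \eqref{E:main} for $e$ and $1-e$ we get
$\Psi(e)=w^*\phi(e)$. By uniqueness, $\Psi(a^*)^*=\Psi(a)$ for all $a$. So
$\Psi$ preserves positivity and rational scalars. It is therefore isometric
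and real-linear.

We show that $w$ is unitary. Put $E=\Psi(e_1)$ and $E'=s-E$. For
$b,b'\in(1-ww^*)B$ let $v,v'$ be the polar parts of $(w+b)E$ and $(w+b')E'$.
They are orthogonal to $\phi(1-e_1)$ and to $\phi(e_1)$, respectively. Their
preimages lie in $e_1Ae_1$ and $(1-e_1)A(1-e_1)$, so $v^*v'=0$. This means
that $Eb^*b'E'=0$. As $E,E'$ are full in $sBs$, we obtain
$sB(1-ww^*)Bs=0$, and hence $s\leq ww^*$. The map $v\mapsto\phi(v)^*$ gives
the reverse inequality. Thus $w\leq w+1-s$, and the maximality of $w$ yields
$s=1$.

For a unitary $u\in A$, apply the above to $v\mapsto\phi(uv)$. We find that
$\phi(u)$ is unitary and that
\[
\phi(ue)=\phi(u)\Psi_u(e)\qquad(e\in P(A))
\]
with a real-linear $*$-isomorphism $\Psi_u:A\to B$. Let $|\lambda|=1$. By
orthogonality, $\phi(u)^*\phi(\lambda ue)$ lies in $\Psi_u(e)B\Psi_u(e)$. So
$\chi_u(\lambda)=\phi(u)^*\phi(\lambda u)$ commutes with every projection.
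It is a central unitary, and
\[
\phi(\lambda ue)=\chi_u(\lambda)\phi(ue).
\]
It follows that $\chi_u=\chi_{u'}$ whenever $ue=u'e$ for a full projection
$e$. Passing through $u(\mu e_1+e_2+e_3)$ we get $\chi_{\mu u}=\chi_u$ for
$|\mu|=1$. Therefore $\chi_u$ is multiplicative. The central symmetry
$\chi_u(-1)$ fixes no nonzero projection, because $\phi$ is injective. So
$\chi_u(-1)=-1$ and $\chi_u(i)^2=-1$. Consequently,
$\chi_u(i)=(2z_u-1)\Psi_u(i)$ for a central projection $z_u$. Define a
real-linear isometry $S_u:A\to B$ by
\[
S_u(ua)=\phi(u)\bigl(z_u\Psi_u(a)+(1-z_u)\Psi_u(a)^*\bigr).
\]
A self-adjoint partial isometry $t$ is the difference of two orthogonal
projections. Hence $S_u$ agrees with $\phi$ at $ut$ and at $iut$.

Let $\sigma=2e-1$ be a symmetry, and let $t$ be a self-adjoint partial
isometry which commutes or anticommutes with $\sigma$. Then $\sigma t$ or
$i\sigma t$ is a self-adjoint partial isometry. Since
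$ut=(u\sigma)(\sigma t)$, both $S_u$ and $S_{u\sigma}$ agree with $\phi$ at
$ut$ and $iut$. These $t$ include the projections below $e$ or $1-e$, and
the elements $v+v^*$ with $v$ a partial isometry in $eA(1-e)$. Their real
span is dense in the self-adjoint part of $A$. Indeed, by real rank zero,
any $a\in eA(1-e)$ is a limit of elements $af$, where $f\leq1-e$ is a
projection and $fa^*af$ is invertible in $fAf$. It remains to take the polar
decomposition of $af$ and to approximate $|af|$ by elements of finite
spectrum. We conclude that $S_{u\sigma}=S_u$. Therefore $\phi=S_1$ on the set
$\mathcal D$ of partial isometries which lie below a finite product of
symmetries.

A partial isometry $t$ whose initial and final projections $g,g'$ satisfy
$\|gg'\|<1$ belongs to $\mathcal D$. For the projection $g''=[(1-g')g]$ is
orthogonal to $g'$ and $\|g-g''\|<1$. So the symmetry
$\sigma_1=\operatorname{sign}(g+g''-1)$ interchanges $g$ and $g''$. With
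$t'=t\sigma_1$ and the symmetry $\sigma_2=t'+t'^*+1-g'-g''$ we have
$t=\sigma_2\sigma_1g$.

We claim that every nonzero $v\in PI(A)$ majorizes a nonzero element of
$\mathcal D$. Put $e=v^*v$. The three positive elements $ee_ke+v^*e_kv$ have
sum $2e$, so one of them has a spectral value at most $2/3$ in $eAe$. For
this $k$, real rank zero gives a nonzero projection $f\leq e$ with
$\|e_kf\|<1$ and $\|e_kvf\|<1$. As $e_k$ is full, $e_kbf\neq0$ for some $b$.
Shrinking $f$, we may assume that $fb^*e_kbf$ is invertible in $fAf$. The
polar part $t$ of $e_kbf$ has $t^*t=f$ and $tt^*\leq e_k$. By the previous
paragraph $t$ and $vt^*$ lie in $\mathcal D$. Hence so does $vf=(vt^*)t$.

The map $\alpha=S_1^{-1}\circ\phi$ is an order automorphism of $PI(A)$ which
fixes $\mathcal D$ pointwise. Let $v\in PI(A)$ and $d=(\alpha(v)-v)v^*v$. If
$d\neq0$, then by real rank zero and our claim the hereditary subalgebra
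generated by $d^*d$ contains a nonzero projection $f$ with
$vf\in\mathcal D$. Then $vf\leq\alpha(v)$, so $df=0$, which is impossible.
Thus $v\leq\alpha(v)$. The same holds for $\alpha^{-1}$, so $\alpha$ is the
identity and $\phi=S_1$.
\end{proof}

\begin{remark}
With Dye's theorem in place of Theorem~\ref{T:1}, the same proof applies to
$A=B=B(H)$ for $\dim H\geq3$. So it also covers the situation of
\cite[Theorem 1]{Mol} without the continuity assumption made there.
\end{remark}

\end{document}
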